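\documentclass[11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\df}{\operatorname{def}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cG}{\mathcal G}
\newcommand{\Z}{\mathbb Z}

\title{\sc Approximate polymorphisms of operations on arbitrary finite sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $g$ be an $m$-ary operation on a finite set $\Sigma$. We show that functions on $\Sigma^n$ which satisfy
$f_0(g(x^1,\dots,x^m))=g(f_1(x^1),\dots,f_m(x^m))$ with probability $1-\delta$ lie within $C\delta^c$ of functions which satisfy this equation everywhere, where $C$ and $c$ do not depend on~$n$. This answers a question of Chase, Filmus, Minzer, Mossel and Saurabh (STOC, 2022), who treated two-element sets. It also proves a conjecture of Alekseev and Filmus for every predicate that is the graph of an operation.

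We then ask whether functions that were equal can be kept equal. They can if the value of $g$ determines no non-constant function of a single argument, as happens for all monoids, quasigroups and commutative operations. They cannot in general: we give a counterexample on $18$ points.
\end{abstract}

\section{Introduction}

\subsection{The problem and its background}
An operation $g:\Sigma^m\to\Sigma$ on a finite set acts coordinatewise on $\Sigma^n$. A function $f:\Sigma^n\to\Sigma$ is a \emph{polymorphism} of $g$ if
\[ f(g(x^1,\dots,x^m))=g(f(x^1),\dots,f(x^m)) \]
for all $x^1,\dots,x^m\in\Sigma^n$. It is an \emph{approximate polymorphism} if this holds with probability close to~$1$ for random inputs. The stability problem asks whether approximate solutions must be near exact ones, with bounds that do not depend on~$n$.

For a group operation this is the homomorphism test of Blum, Luby and Rubinfeld \cite{BLR,BCLR}. The two-element semilattice was handled much later, by Filmus, Lifshitz, Minzer and Mossel~\cite{FLMM}. Chase, Filmus, Minzer, Mossel and Saurabh \cite{CFMMS} then treated every operation on $\{0,1\}$. Their work shows that the different occurrences of $f$ must be allowed to become different functions, because the output of $g$ need not be distributed like its inputs. One is therefore led to the equation
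\begin{equation}\label{eq:gen}
 f_0(g(x^1,\dots,x^m))=g(f_1(x^1),\dots,f_m(x^m)),
\end{equation}
whose solutions are called \emph{generalized polymorphisms}. Open Question~3 of \cite{CFMMS} asks whether the stability theorem extends from $\{0,1\}$ to an arbitrary finite set. The authors point out that no classification of the exact solutions is available there.

The closest earlier work is that of Alekseev and Filmus \cite{AF}. They prove stability of generalized polymorphisms for every predicate $P\subseteq\{0,1\}^m$ and every distribution of full support on $P$, with bounds of tower type, and they conjecture the same for all finite alphabets. They prove the conjecture when every coordinate is \emph{flexible}, meaning that in some tuple of $P$ it can be changed arbitrarily without leaving~$P$; see \cite{Filmus} for a recent application. This hypothesis excludes the graph of every operation on two or more points, since the output is determined by the inputs.

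In this paper we prove stability of \eqref{eq:gen} for all operations on finite sets, with polynomial bounds. The plan of the proof has a parallel in Choi's study of approximately multiplicative maps on semilattice algebras \cite[\S3.1 and \S5.1]{Choi}. There a quadratic inequality opens a gap between small and large errors, so that approximate data can be replaced by discrete data; the discrete data obey exact relations, from which an exact solution is built. Choi's errors are uniform, and his gap comes from the equation $z^2=z$. Our errors are only small on average, and the main task is to find a quadratic inequality in that setting.

\subsection{Outline of the paper}
Section~\ref{s:prelim} fixes notation and proves three standard facts on product measures. Section~\ref{s:results} states the stability theorem (Theorem~\ref{t:main}), which allows different operations on the two sides of \eqref{eq:gen} and correlated inputs. For operations that we call \emph{connected}, equalities between the functions can be preserved (Theorem~\ref{t:equal}). Two examples mark the limits of these results. Theorem~\ref{t:counter} shows that equalities cannot always be preserved, and Theorem~\ref{t:nonpoly} shows that polynomial bounds fail for general predicates on three letters.

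The main argument occupies Section~\ref{s:reduced}. It needs neither a regularity lemma nor a prior classification of the exact solutions, and it describes the nearby exact solution explicitly. Section~\ref{s:deduction} deduces the two positive theorems, and Section~\ref{s:end} records what is left open.

\section{Preliminaries}\label{s:prelim}

\subsection{Defining the defect}
Fix non-empty finite sets $\Sigma,\Sigma_0,\Delta,\Delta_0$, put $\Omega=\Sigma^m$, and fix maps
\[ g:\Omega\to\Sigma_0,\qquad h:\Delta^m\to\Delta_0 . \]
Fix also a strictly positive probability measure $\mu$ on $\Omega$. Its marginals are $\mu_1,\dots,\mu_m$, its image under $g$ is $\mu_0$, and we put $\nu=\mu_1\otimes\dots\otimes\mu_m$. The letters $C,c$ denote positive constants that depend only on these fixed data and may change from line to line.

A point of $\Omega^n$ is written $x=(x^1,\dots,x^m)$ with $x^j\in\Sigma^n$, and $g(x)\in\Sigma_0^n$ is computed coordinatewise. Subscripts on points refer to coordinates in $[n]=\{1,\dots,n\}$. We write $x[T:=\alpha]$ for the result of overwriting the coordinates in $T$ by~$\alpha$.

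\begin{dfn}
Let $f=(f_0,\dots,f_m)$, where $f_0:\Sigma_0^n\to\Delta_0$ and $f_j:\Sigma^n\to\Delta$ for $j\ge1$. Put $H_f(x)=h(f_1(x^1),\dots,f_m(x^m))$. The \emph{defect} of $f$ is
\[ \df(f)=\mu^n\{x: f_0(g(x))\ne H_f(x)\}, \]
and $f$ is \emph{exact} if $\df(f)=0$. For $0\le j\le m$ put $d_j(f_j,F_j)=\mu_j^n\{f_j\ne F_j\}$.
\end{dfn}

The functions $F_1,\dots,F_m$ extend to an exact tuple precisely when $H_F(x)$ is a function of $g(x)$. In that case
\begin{equation}\label{eq:zero}
 d_0(f_0,F_0)\le\df(f)+\sum_{j=1}^m d_j(f_j,F_j).
\end{equation}

\subsection{Moves and components}
\begin{dfn}
A \emph{move} is a pair $(u,v)$ of distinct points of $\Omega$ with $g(u)=g(v)$. For $j\in[m]$, form the graph on $\Sigma$ which joins $u_j$ to $v_j$ for every move $(u,v)$. Its connected components are the \emph{$j$-components}, and $\pi_j(s)$ denotes the one containing~$s$. We call $g$ \emph{connected} if for each $j$ there is just one $j$-component.
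\end{dfn}

Thus $g$ is connected exactly when no non-constant function of a single $u_j$ can be recovered from~$g(u)$. A binary operation is connected if it is commutative, has an identity, has an absorbing element, or is a quasigroup operation. The only operations on $\{0,1\}$ that are not connected are $u\mapsto u_j$ and $u\mapsto 1-u_j$.

\subsection{Three facts on product measures}
Let $\lambda$ be a strictly positive probability measure on a finite set $\Lambda$, let $\cP$ be a partition of $\Lambda$, and let $I\subseteq[n]$. The \emph{$(\cP,I)$-cell} of $x\in\Lambda^n$ consists of the points which agree with $x$ off $I$, and which lie in the same block as $x$ at each coordinate of~$I$. To \emph{resample} $x$ is to draw $x'$ from $\lambda^n$ conditioned on this cell. For a function $\psi$ on $\Lambda^n$, and $x\sim\lambda^n$, put
\[ \osc(\psi;\cP,I)=\Pr[\psi(x)\ne\psi(x')]. \]
This is subadditive in $I$. If on each cell we replace $\psi$ by a most likely value, we change it on a set of measure at most $\osc(\psi;\cP,I)$. We write $\cP_{s,t}$ for the partition whose only non-singleton block is $\{s,t\}$.

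\begin{lem}\label{l:osc}\
\begin{enumerate}
\item[\rm(i)] If $I'$ is a random subset of $I$ containing each element of $I$ with probability at least $p$, then $\mathbb E\osc(\psi;\cP,I')\ge p\osc(\psi;\cP,I)$.
\item[\rm(ii)] If $\cP$ is the finest common coarsening of $\cP_1,\dots,\cP_q$, then $\osc(\psi;\cP,I)\le C\sum_k\osc(\psi;\cP_k,I)$, where $C$ depends only on $\lambda$ and the partitions.
\end{enumerate}
\end{lem}

\begin{proof}
Regard the values of $\psi$ as orthonormal vectors. Let $E$ be conditional expectation given $\cP$, and let a superscript $I$ indicate that an operator acts in every coordinate of~$I$. Then $\osc(\psi;\cP,I)=\|\psi-E^I\psi\|_2^2$.

(i) As in \cite{ES}, the commuting projections $E^{\{i\}}$ give an orthogonal decomposition $\psi=\sum_{T\subseteq I}\psi_T$, where $\psi_T$ is annihilated by $E^{\{i\}}$ for $i\in T$ and fixed by it for $i\in I\setminus T$. Then $\osc(\psi;\cP,I')=\sum_{T\cap I'\ne\emptyset}\|\psi_T\|_2^2$, and each non-empty $T$ meets $I'$ with probability at least~$p$.

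(ii) Let $E_k$ be conditional expectation given $\cP_k$, and put $R=E_1\cdots E_q$, so that $RE=ER=E$. A vector whose norm is preserved by $R$ is fixed by every $E_k$, and hence by~$E$. So the restriction of $R$ to $\ker E$ has some norm $\theta<1$. Taking tensor products gives $\|R^I-E^I\|\le\theta$, and therefore
\[ (1-\theta)\|\psi-E^I\psi\|_2\le\|\psi-R^I\psi\|_2\le\sum_k\|\psi-E_k^I\psi\|_2 .\qedhere \]
\end{proof}

\begin{lem}\label{l:sums}
Let $X_1,\dots,X_n$ be independent random elements of a finite abelian group $G$. Suppose that each possible value of each $X_i$ has probability at least~$p$. Then each possible value of $X_1\cdots X_n$ has probability at least $p^{|G|}$.
\end{lem}

\begin{proof}
Let $S_i$ be the support of $X_i$. Starting from $T=\emptyset$, add an index to $T$ whenever this increases the size of $U=\prod_{i\in T}S_i$. The process stops with $|T|<|G|$, and then $Us=Ut$ whenever $i\notin T$ and $s,t\in S_i$. So, whatever values are taken outside $T$, each possible value of the product is obtained from some choice of values in~$T$.
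\end{proof}

The last fact is a form of reverse hypercontractivity \cite{MOS}, and is needed only when $\mu\ne\nu$. We give a proof by Marton's coupling method \cite{Marton}. Relative entropy is denoted by~$D$.

\begin{lem}\label{l:reverse}
Let $\lambda$ be a strictly positive probability measure on $\Sigma^m$, with marginals $\lambda_j$. There is $C=C(\lambda)\ge1$ such that $\lambda^n(B_1\times\dots\times B_m)\ge\prod_j\lambda_j^n(B_j)^C$ for all $n$ and all $B_j\subseteq\Sigma^n$.
\end{lem}

\begin{proof}
Given probability measures $\kappa_j$ on $\Sigma$, put $t=\sum_j\|\kappa_j-\lambda_j\|_1$. Let $\kappa=\lambda+\bigotimes\kappa_j-\bigotimes\lambda_j$ if $t\le\min\lambda$, and let $\kappa=\bigotimes\kappa_j$ otherwise. Then $\kappa$ is a coupling of the $\kappa_j$. Moreover $D(\kappa\|\lambda)$ is at most $t^2/\min\lambda$ in the first case, and at most $\log(1/\min\lambda)$ in the second. In both cases Pinsker's inequality gives $D(\kappa\|\lambda)\le C\sum_jD(\kappa_j\|\lambda_j)$.

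We may assume the $B_j$ are non-empty. Couple the measures $\lambda_j^n(\,\cdot\mid B_j)$ one coordinate at a time, applying the above to their conditional laws given the earlier coordinates. By the chain rule, the coupling has entropy at most $C\sum_j\log(1/\lambda_j^n(B_j))$ relative to $\lambda^n$. It is supported on $\prod B_j$, so this entropy is at least $\log(1/\lambda^n(\prod B_j))$.
\end{proof}

\section{Stability, and its limits}\label{s:results}

\subsection{The positive results}
\begin{thm}\label{t:main}
For all $g$, $h$ and $\mu$ as above there are $C,c>0$ with the following property. For every $n$ and every tuple $f$, there is an exact tuple $F$ such that
\[ d_j(f_j,F_j)\le C\df(f)^c\qquad(0\le j\le m). \]
\end{thm}

With $h=g$, this is the conjecture of \cite{AF} for the graph of $g$, in a quantitative form.

\begin{thm}\label{t:equal}
Suppose that $g$ is connected. Then there is $\delta_0>0$, independent of $n$, such that if $\df(f)\le\delta_0$ the tuple in Theorem~\ref{t:main} can be chosen with $F_j=F_k$ whenever $f_j=f_k$ and $\mu_j=\mu_k$ $(0\le j,k\le m)$.
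\end{thm}

Call an operation \emph{balanced} if it takes all values equally often. Under the uniform measure, an approximate polymorphism of a connected operation is thus near a solution of \eqref{eq:gen} with $F_1=\dots=F_m$. If the operation is also balanced, it is near a polymorphism.

The following example shows the three kinds of behaviour that the proofs have to accommodate.

\begin{eg}\label{eg:guide}
On $\{0,1\}^3$ put $(a,b,w)\circ(a',b',w')=(a\wedge a',\,b\oplus b',\,w)$. For any $J,S\subseteq[n]$ and any $\phi:\{0,1\}^n\to\{0,1\}$, the function
\[ f(a,b,w)=\Bigl(\bigwedge_{i\in J}a_i,\ \bigoplus_{i\in S}b_i,\ \phi(w)\Bigr) \]
is a polymorphism. Its first entry is nearly constant unless $J$ is small. Its second is a sum in an abelian group. Its third is an arbitrary function of the $1$-components of the input.
\end{eg}

\subsection{An operation whose polymorphisms are not stable}
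\begin{thm}\label{t:counter}
There is a balanced binary operation on a set $\Sigma$ of size $18$ with the following property. For each $n$, some $f:\Sigma^n\to\Sigma$ satisfies $f(x\circ y)=f(x)\circ f(y)$ with probability $1-3^{-n}$ under the uniform measure, and differs from every polymorphism on at least half of~$\Sigma^n$.
\end{thm}

As in Choi's counterexample \cite[\S3.2]{Choi}, the obstruction sits at an idempotent which the defect hardly detects, but whose image constrains an exact solution everywhere.

\begin{proof}
On $\Sigma=\Z_3\times\Z_2\times\Z_3$ put
\[ (a,b,w)\circ(a',b',w')=(-a-a',\ b+\mathbf 1_{a=0},\ -w). \]
Each map $x\mapsto x\circ y$ is a bijection, so the operation is balanced. For $w\in\Z_3^n$ let $s(w)=1$ if $w\ne0$ and its first non-zero coordinate is $1$, and let $s(w)=0$ otherwise. Then $s(-w)=s(w)+1$ in $\Z_2$ unless $w=0$. Hence $f(a,b,w)=(0,s(w),0)$ satisfies the equation with probability $1-3^{-n}$.

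Let $F$ be a polymorphism, with first entry $A:\Sigma^n\to\Z_3$. The point $e\in\Sigma^n$ whose coordinates all equal $(1,0,0)$ is idempotent, and therefore so is $F(e)$. No idempotent of $\Sigma$ has first entry $0$, so $A(e)\ne0$. For every $x$ we now have $A(x)+A(x\circ e)=-A(e)\ne0$. Since $x\mapsto x\circ e$ is a bijection, $A$ is non-zero on at least half of~$\Sigma^n$.
\end{proof}

\subsection{A predicate with no polynomial bound}
For a predicate $P\subseteq\Sigma^3$ with a measure $\lambda$, the defect of $(f_1,f_2,f_3)$ is the $\lambda^n$-probability that $(f_1(x^1),f_2(x^2),f_3(x^3))\notin P$. Distances are taken with respect to the marginals of~$\lambda^n$.

\begin{thm}\label{t:nonpoly}
There are $P\subseteq\{0,1,2\}^3$ and a measure $\lambda$ with support $P$ such that, for $n$ divisible by $3$, some triple has defect at most $(2/3)^n$ and total distance at least $e^{-o(n)}$ from every triple of defect zero.
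\end{thm}

\begin{proof}
We use the following result of Coppersmith and Winograd \cite[\S6]{CW}; see also~\cite{CKSU}. There are $M=\binom n{n/3}e^{-o(n)}$ ordered partitions $(U_1^r,U_2^r,U_3^r)$ of $[n]$ into sets of size $n/3$, such that $(U_1^r,U_2^s,U_3^t)$ is a partition only when $r=s=t$.

Let $\lambda$ be the average of three laws: the uniform law on $\{0,1\}^3\setminus\{(1,1,1)\}$, and the laws of $(2,b,2)$ and of $(b,2,2)$, where $b$ is a bit with mean $3/7$. Let $P$ be its support. For $x\sim\lambda^n$, the sets
\[ U_1=\{i:x^1_i=2\},\qquad U_2=\{i:x^2_i=2\},\qquad U_3=\{i:x^3_i\ne2\} \]
form a uniformly random ordered partition. Let $f_j(x^j)$ be $1$ if $U_j=U_j^r$ for some $r$, and $0$ otherwise. The defect is $M3^{-n}\le(2/3)^n$.

Let $F$ have defect zero. The law of $x^j$ given the partition depends only on $U_j$. Since $(1,1,1)\notin P$, it follows that $\sum_j\Pr[F_j\ne f_j\mid U_j=U_j^r]\ge1$ for each~$r$. For fixed $j$ the sets $U_j^r$ are distinct. So the total distance is at least $M(1/3)^{n/3}(2/3)^{2n/3}=e^{-o(n)}$.
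\end{proof}

\section{Reduced tuples are near exact ones}\label{s:reduced}

\subsection{The statement, and a plan of the proof}
Throughout this section the inputs $x^1,\dots,x^m$ are independent, so that $x\sim\nu^n$. We allow each $f_j$ $(j\ge1)$ its own range $\Delta_j$, of size at most $|\Delta|$, and $h$ is any map on $\prod_j\Delta_j$. Constants depend only on $g$, $\mu$ and~$|\Delta|$. Let $0<\eps\le1/4$, let $K\ge1$, and put $\delta=\eps^K$. We call $(f_1,\dots,f_m)$ \emph{reduced} if the following hold.
\begin{enumerate}
\item[(R1)] Each $f_j$ takes each value in $\Delta_j$ with probability at least $\eps$.
\item[(R2)] If $a\ne b$ in $\Delta_j$, then for some choice of the other arguments, changing the $j$th argument from $a$ to $b$ changes the value of $h$.
\item[(R3)] $H_f(x)$ agrees with a function of $g(x)$ outside a set of measure at most $\delta$.
\end{enumerate}
A quantity is \emph{negligible} if it is at most $\eps^{cK-C}$, with $c,C$ independent of~$K$. This property survives taking a fixed positive power, adding boundedly many terms, and multiplying by $\eps^{-C}$. We take $K$ to be a sufficiently large constant. Each of the finitely many negligible bounds below is then smaller than any fixed power of $\eps$ with which it is compared.

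\begin{prop}\label{p:reduced}
Let $(f_1,\dots,f_m)$ be reduced. There are a partition $[n]=J\sqcup N$ with $|J|\le C\log(1/\eps)$, abelian groups $A_j\subseteq\Sym(\Delta_j)$, maps $\chi_{j,i}:\Sigma\to A_j$ for $i\in N$, and $\Delta_j$-valued functions $\phi_j$, such that the functions
\begin{equation}\label{eq:form}
 F_j(x)=\chi_j(x)\,\phi_j\bigl(x_J,\pi_j(x_N)\bigr),\qquad\text{where }\chi_j(x)=\prod_{i\in N}\chi_{j,i}(x_i),
\end{equation}
have the following properties.
\begin{enumerate}
\item[\rm(i)] $H_F(x)$ is a function of $g(x)$.
\item[\rm(ii)] $d_j(f_j,F_j)\le3\eps$. If $g$ is connected, this distance is negligible.
\item[\rm(iii)] For every move $(u,v)$ and every $i\in N$, the tuple of permutations $\sigma_j=\chi_{j,i}(v_j)\chi_{j,i}(u_j)^{-1}$ preserves $h$; that is, $h(\sigma_1a_1,\dots,\sigma_ma_m)=h(a_1,\dots,a_m)$ for all $a$.
\end{enumerate}
\end{prop}

Here $\pi_j$ acts coordinatewise. The three ingredients of \eqref{eq:form} are those of Example~\ref{eg:guide}. The proof has three steps.
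\begin{enumerate}
\item A move in one typical coordinate acts on the values of $f_j$ by a fixed permutation, up to a negligible error. These permutations satisfy exact relations.
\item Adding these errors over all coordinates would lose a factor of $n$. We show that the accumulated error $e$ satisfies $e\le\eps^{-C}(\delta+e^2)$. It is therefore either negligible or comparatively large, and it cannot cross the gap one coordinate at a time.
\item The few remaining coordinates are repaired by overwriting rare restrictions of the~$f_j$.
\end{enumerate}

We note a consequence of (R3) for later use. If $T\subseteq[n]$, and $\alpha,\beta\in\Omega^T$ satisfy $g(\alpha)=g(\beta)$, then
\begin{equation}\label{eq:local}
 \Pr\bigl[H_f(x[T:=\alpha])\ne H_f(x[T:=\beta])\bigr]\le2\delta\,(\min\nu)^{-|T|}.
\end{equation}

\subsection{One coordinate at a time}
The first lemma is the source of all our permutations. It is close in spirit to the term condition of commutator theory~\cite{FM}.

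\begin{lem}\label{l:array}
For $j\in[m]$ let $p_j,q_j:R_j\to\Delta_j$ be maps, with $p_j$ onto. Suppose that
\[ h(p_1(r_1),\dots,p_m(r_m))=h(q_1(r_1),\dots,q_m(r_m))\qquad\text{for all }r\in\textstyle\prod_j R_j . \]
Then $q_j=\sigma_jp_j$ for a tuple of permutations $\sigma_j$ that preserves $h$.
\end{lem}

\begin{proof}
If $q_j(r)=q_j(r')$, then $p_j(r)=p_j(r')$, by (R2) and the surjectivity of the other $p_k$. So $p_j=\tau_jq_j$, where $\tau_j$ maps a subset of $\Delta_j$ onto $\Delta_j$. Since $\Delta_j$ is finite, $\tau_j$ is a permutation. Take $\sigma_j=\tau_j^{-1}$. The tuple preserves $h$ because the $p_j$ are onto.
\end{proof}

\begin{lem}\label{l:unbiased}
There is $J_0\subseteq[n]$, with $|J_0|\le C\log(1/\eps)$, such that
\[ \Pr[x_T=\alpha\mid f_j(x)=a]\ge\tfrac12\mu_j^T(\alpha)\quad\text{and}\quad\Pr[f_j(x[T:=\alpha])=a]\ge\eps/2 \]
whenever $j\in[m]$, $a\in\Delta_j$, $T\subseteq[n]\setminus J_0$, $|T|\le2$ and $\alpha\in\Sigma^T$. Here $x\sim\mu_j^n$.
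\end{lem}

\begin{proof}
Choose a maximal disjoint family of sets $T$ of size at most $2$ for which the first inequality fails for some $j,a,\alpha$. Let $J_0$ be their union. For each such $T$, the law of $x_T$ given the relevant event $f_j=a$ has entropy at least $c$ relative to $\mu_j^T$, by Pinsker's inequality. Entropy relative to a product measure is superadditive over disjoint sets of coordinates, and for the whole of $x$ it is at most $\log(1/\eps)$ by (R1). So each pair $(j,a)$ accounts for at most $C\log(1/\eps)$ sets. The second inequality follows from the first by Bayes' rule.
\end{proof}

Choose a base point in each $j$-component, and let $o_j(s)$ be the base point of the one containing~$s$.

\begin{lem}\label{l:chi}
For $j\in[m]$ and $i\notin J_0$ there are maps $\chi_{j,i}:\Sigma\to\Sym(\Delta_j)$, equal to the identity at base points, with the following properties.
\begin{enumerate}
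\item[\rm(i)] For each $s$, we have $f_j(x[i:=s])=\chi_{j,i}(s)f_j(x[i:=o_j(s)])$ except with negligible probability.
\item[\rm(ii)] For every move $(u,v)$, the tuple $(\chi_{j,i}(v_j)\chi_{j,i}(u_j)^{-1})_j$ preserves $h$.
\item[\rm(iii)] If $i\ne k$, then $\chi_{j,i}(s)$ and $\chi_{j,k}(t)$ commute for all $s,t$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $i\notin J_0$. Say that $\sigma\in\Sym(\Delta_j)$ \emph{implements} $s\to t$ if $f_j(x[i:=t])=\sigma f_j(x[i:=s])$ except with negligible probability. Such a permutation is unique, since by Lemma~\ref{l:unbiased} each value of $f_j(x[i:=s])$ has probability at least $\eps/2$. Implementing permutations may be inverted, and composed a bounded number of times.

Let $(u,v)$ be a move, and put $\gamma=(3\delta/\min\nu)^{1/m}$, which is negligible. Let $R_j\subseteq\Delta_j^2$ consist of the values which the pair $(f_j(x[i:=u_j]),f_j(x[i:=v_j]))$ takes with probability at least~$\gamma$. The first projection $R_j\to\Delta_j$ is onto, because $|\Delta|\gamma<\eps/2$. If $(a_j,b_j)\in R_j$ for all $j$, then by independence these pairs occur together with probability at least $\gamma^m$, so \eqref{eq:local} forces $h(a)=h(b)$. By Lemma~\ref{l:array}, the $R_j$ are the graphs of a tuple of permutations $\sigma_j$ that preserves~$h$. Pairs outside $R_j$ have total probability at most $|\Delta|^2\gamma$, so $\sigma_j$ implements $u_j\to v_j$.

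Composing along a path of length less than $|\Sigma|$, we obtain a permutation $\chi_{j,i}(s)$ that implements $o_j(s)\to s$. This gives (i). By uniqueness $\sigma_j=\chi_{j,i}(v_j)\chi_{j,i}(u_j)^{-1}$, which gives~(ii).

For (iii), start from $x[i:=o_j(s),\,k:=o_j(t)]$ and change the two coordinates to $s$ and $t$, in either order. Fixing one further coordinate multiplies the error in (i) by at most a constant. So, except with negligible probability, the two products of $\chi_{j,i}(s)$ and $\chi_{j,k}(t)$ agree on the value of $f_j$ at the starting point. By Lemma~\ref{l:unbiased}, each element of $\Delta_j$ is that value with probability at least $\eps/2$.
\end{proof}

The \emph{type} of $i\notin J_0$ is the array $(\chi_{j,i}(s))_{j,s}$. There are at most $\tau=(|\Delta|!)^{m|\Sigma|}$ types. By the Chernoff bound there is an integer $L$, with $2\le L\le C\log(1/\eps)$, such that for each $j$ and each $j$-component $W$,
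\begin{equation}\label{eq:L}
 \mu_j^L\bigl\{z:\ \text{fewer than }|\Sigma|\cdot|\Delta|!\text{ coordinates of }z\text{ lie in }W\bigr\}\le\frac{\eps}{\tau|\Sigma|}.
\end{equation}
Let $N$ consist of those $i\notin J_0$ whose type occurs at least $L$ times, and put $J=[n]\setminus N$. Then $|J|\le C\log(1/\eps)$. Let $A_j$ be generated by the $\chi_{j,i}(s)$ with $i\in N$ and $s\in\Sigma$. Each type in $N$ occurs at least twice, so $A_j$ is abelian by Lemma~\ref{l:chi}(iii). Define $\chi_j$ as in \eqref{eq:form}, and put
\[ \psi_j(x)=\chi_j(x)^{-1}f_j(x). \]
By Lemma~\ref{l:chi}(i), changing any one coordinate $i\in N$ within its $j$-component changes $\psi_j$ with only negligible probability.

\subsection{The key estimate}
\begin{lem}[The quadratic inequality]\label{l:key}
Let $(u,v)$ be a move with $u_j\ne v_j$. For $I\subseteq N$ put $e(I)=\osc(\psi_j;\cP_{u_j,v_j},I)$. Then
\[ e(I)\le\eps^{-C}\bigl(\delta+e(I)^2\bigr). \]
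\end{lem}

The idea is to move a test point together with some reference points whose values are known. If $\psi_j$ changes at the test point, it must also change at two reference points, and that is quadratically unlikely.

\begin{proof}
\emph{The experiment.}
Choose independent points $y^{k,a,t}\sim\mu_k^n$, indexed by $k\in[m]$, $a\in\Delta_k$ and $t\in\{1,2\}$, and denote this family by~$Y$. Choose one more independent point $x\sim\mu_j^n$. We say that $y^{k,a,t}$ has \emph{sort} $k$, and that $x$ has sort~$j$. Let $\cG$ be the event that $f_k(y^{k,a,t})=a$ for all $k,a,t$. By (R1), $\Pr[\cG]\ge\eps^{2m|\Delta|}$.

The $i$th coordinates of all these points form the $i$th \emph{column}. The columns are independent and identically distributed. Let $\mathbf u$ be the column in which every point of sort $k$ has the symbol $u_k$, for all $k$, and define $\mathbf v$ likewise. Let $(x',Y')$ be obtained by resampling $(x,Y)$ in its $(\cP_{\mathbf u,\mathbf v},I)$-cell. It has the same law as $(x,Y)$. We estimate
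\[ q=\Pr[\cG\text{ holds and }\psi_j(x)\ne\psi_j(x')] \]
from both sides.

\medskip\noindent\emph{The upper bound.}
Pick one point of each sort from $(x,Y)$, and the corresponding points from $(x',Y')$. These two elements of $\Omega^n$ each have law $\nu^n$, and they have the same image under~$g$. By (R3), $H_f$ agrees on them except with probability~$2\delta$. There are boundedly many ways to pick, so all these agreements hold except with probability~$C\delta$.

Suppose they all hold, that $\cG$ holds, and that $\psi_j(x)\ne\psi_j(x')$. By Lemma~\ref{l:array} there is a permutation $\sigma$ with $f_j(z')=\sigma f_j(z)$ for every point $z$ of sort~$j$. All points of sort $j$ undergo the same changes in the same coordinates, and $A_j$ is abelian, so $\xi=\chi_j(z')\chi_j(z)^{-1}$ is also independent of~$z$. Thus $\psi_j(z)\ne\psi_j(z')$ if and only if $\sigma f_j(z)\ne\xi f_j(z)$. Putting $a=f_j(x)$, we conclude that $\psi_j(z)\ne\psi_j(z')$ for all three of the points
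\[ z=x,\qquad z=y^{j,a,1},\qquad z=y^{j,a,2}. \]

Fix a most likely value of $\psi_j$ on each $(\cP_{u_j,v_j},I)$-cell, and let $B\subseteq\Sigma^n$ be the set where $\psi_j$ differs from it. Then $\mu_j^n(B)\le e(I)$. Since $z$ and $z'$ share a cell, each of our three pairs $(z,z')$ has a member in~$B$. So $B$ contains two of the unprimed points of sort $j$, or two of the primed ones. The unprimed points are independent, and so are the primed points. A union bound therefore gives
\begin{equation}\label{eq:upper}
 q\le C\delta+Ce(I)^2 .
\end{equation}

\noindent\emph{The lower bound.}
Call $i\in I$ \emph{active} if the $i$th column agrees with $\mathbf u$ on $Y$, or agrees with $\mathbf v$ on~$Y$. Given $\cG$, the points of $Y$ are still independent. So Lemma~\ref{l:unbiased} gives $\Pr[i\text{ is active}\mid\cG]\ge c$ for each $i\in I$.

Now fix $Y$. Then $x$ still has law $\mu_j^n$, and $x'$ arises from it by independent changes in the active coordinates. At an active coordinate, one of the symbols $u_j,v_j$ is replaced by the other with a fixed positive probability, and all other symbols are left alone.

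These changes go in one direction only, so we symmetrize. Let $\tilde x$ be a conditionally independent copy of $x$ given $(x',Y)$. Then
\[ \Pr[\psi_j(x)\ne\psi_j(\tilde x)\mid Y]\le2\Pr[\psi_j(x)\ne\psi_j(x')\mid Y]. \]
Given $Y$, the pairs $(x_i,\tilde x_i)$ are independent, and $\tilde x_i=x_i$ unless $i$ is active. At an active coordinate, the Markov operator from $x_i$ to $\tilde x_i$ is self-adjoint and positive semidefinite on $L^2(\mu_j)$. It moves only the symbols $u_j,v_j$, and it is not the identity. Such an operator resamples in the block $\{u_j,v_j\}$ with some probability $\theta\in(0,1]$, and otherwise does nothing. Only boundedly many operators can occur, so $\theta\ge c$.

Hence, given $\cG$, the point $\tilde x$ is obtained by resampling $x$ on a random set $I'\subseteq I$. This set is independent of $x$, and contains each element of $I$ with probability at least~$c$. Lemma~\ref{l:osc}(i) gives $2q\ge c\Pr[\cG]\,e(I)$. Together with \eqref{eq:upper}, this proves the lemma.
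\end{proof}

\begin{lem}\label{l:global}
For each $j$ there is a function $\phi_j^*$ such that $f_j^*(x)=\chi_j(x)\phi_j^*(x_J,\pi_j(x_N))$ is at negligible distance from $f_j$.
\end{lem}

\begin{proof}
Fix a move with $u_j\ne v_j$, and write Lemma~\ref{l:key} as $e(I)\le M(\delta+e(I)^2)$, with $M=\eps^{-C}$. We show by induction on $|I|$ that $e(I)\le2M\delta$. This is clear for $I=\emptyset$. Suppose that it holds for $I$, and let $I^+=I\cup\{i\}$ with $i\in N$. By subadditivity, $e(I^+)\le2M\delta+e(\{i\})$. This bound is negligible, uniformly in $I$ and $i$, so it is at most $1/(2M)$. Hence $e(I^+)\le M\delta+e(I^+)/2$, which completes the induction.

In particular $e(N)$ is negligible, for every such move. By Lemma~\ref{l:osc}(ii), so is $\osc(\psi_j;\cP,N)$, where $\cP$ is the partition into $j$-components. Let $\phi_j^*$ give a most likely value of $\psi_j$ on each $(\cP,N)$-cell.
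\end{proof}

\subsection{The proof of Proposition~\ref{p:reduced}}
Part (iii) is Lemma~\ref{l:chi}(ii). A move $(u,v)$ in a coordinate $i\in N$ multiplies a function of the form \eqref{eq:form} by $\chi_{j,i}(v_j)\chi_{j,i}(u_j)^{-1}$. So it leaves $H_F$ unchanged, \emph{whatever the functions $\phi_j$ may be}. It remains to adjust the $\phi_j^*$ so as to deal with the coordinates in~$J$.

For $z\in\Sigma^N$ let $w_j^z:\Sigma^J\to\Delta_j$ be the restriction of $f_j^*$ obtained by fixing $x_N=z$. The tuple $f^*$ satisfies (R3) with a negligible bound in place of $\delta$, and $|J|\le C\log(1/\eps)$. As in \eqref{eq:local}, there is therefore a negligible $\gamma>0$ such that
\begin{equation}\label{eq:gamma}
 \Pr\bigl[H_{f^*}(x[J:=\alpha])\ne H_{f^*}(x[J:=\beta])\bigr]<\gamma^m
\end{equation}
whenever $\alpha,\beta\in\Omega^J$ and $g(\alpha)=g(\beta)$.

Call a map $w:\Sigma^J\to\Delta_j$ \emph{trusted} if
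\[ \mu_j^N\{z:\ w_j^z(s)=w(s)\text{ and }w_j^z(t)=w(t)\}\ge\gamma\qquad\text{for all }s,t\in\Sigma^J. \]
If $w_1,\dots,w_m$ are trusted, then independence and \eqref{eq:gamma} give
\begin{equation}\label{eq:trusted}
 h(w_1(\alpha^1),\dots,w_m(\alpha^m))=h(w_1(\beta^1),\dots,w_m(\beta^m))\qquad\text{whenever }g(\alpha)=g(\beta).
\end{equation}
The probability that $w_j^z$ is not trusted is at most $|\Sigma|^{2|J|}|\Delta|^2\gamma$, which is negligible.

Write $\omega=\pi_j(z)$, so that $w_j^z=\chi_j(z)\phi_j^*(\cdot,\omega)$. Call $\omega$ \emph{good} if $\sigma\phi_j^*(\cdot,\omega)$ is trusted for every $\sigma\in A_j$. Call $\omega$ \emph{rich} if, for each type occurring in $N$ and each $j$-component $W$, there are at least $|\Sigma|\cdot|\Delta|!$ coordinates $i$ of that type with $\omega_i=W$. By \eqref{eq:L}, $\omega$ is rich with probability at least $1-\eps$.

Suppose that $\omega$ is rich. Each $\sigma\in A_j$ is a product of generators, one for each type and symbol, with exponents less than $|\Delta|!$. We can give each symbol to the required number of coordinates of each type, and put base points elsewhere, while keeping $\pi_j(z)=\omega$. So $\chi_j(z)=\sigma$ is possible given $\omega$, and by Lemma~\ref{l:sums} it has conditional probability at least~$c$. If $\omega$ is rich but not good, then $w_j^z$ is therefore untrusted with conditional probability at least~$c$. It follows that $\omega$ is good with probability at least $1-2\eps>0$.

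Fix a good $\omega_0$. Put $\phi_j(\cdot,\omega)=\phi_j^*(\cdot,\omega)$ when $\omega$ is good, and $\phi_j(\cdot,\omega)=\phi_j^*(\cdot,\omega_0)$ otherwise. Define $F_j$ by \eqref{eq:form}. Then $d_j(f_j,F_j)\le3\eps$. If $g$ is connected there is only one $\omega$, so $F_j=f_j^*$. This proves~(ii).

Every restriction of $F_j$ obtained by fixing $x_N$ is now trusted. By \eqref{eq:trusted}, $H_F$ is unchanged by any change within $J$ that preserves $g(x)$. Two points with the same image under $g$ differ by one such change together with moves in coordinates of~$N$. This proves~(i).\qed

\section{The proofs of Theorems \ref{t:main} and \ref{t:equal}}\label{s:deduction}

\subsection{Passing to independent inputs}
\begin{lem}\label{l:indep}
If $\df(f)\le\delta$, then $H_f(x)$ agrees with a function of $g(x)$ outside a set of $\nu^n$-measure at most $C\delta^c$.
\end{lem}

\begin{proof}
Fix a move $(u,v)$, and put $\rho=\frac12\min(\min\mu,\min\nu)$. For $\lambda\in\{\mu,\nu\}$ define a probability measure $\tilde\lambda$ on $\Omega^2$ as follows. It gives mass $\rho$ to each of $(u,v)$ and $(v,u)$, and on the diagonal it is a copy of the strictly positive measure $\lambda-\rho\mathbf 1_{\{u,v\}}$. If $(x,x')\sim\tilde\lambda^n$, then both points have law $\lambda^n$, and $g(x)=g(x')$. In particular, $\tilde\mu^n\{H_f(x)\ne H_f(x')\}\le2\delta$.

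Fix $a,b\in\Delta^m$, and let $\mathcal E$ be the event that $f_j(x^j)=a_j$ and $f_j(x'^j)=b_j$ for all~$j$. Condition on the positions and values of the off-diagonal coordinates; these have the same law for both choices of~$\lambda$. In the remaining coordinates, $\mathcal E$ is a product set $B_1\times\dots\times B_m$. Let $q_\mu$ and $q_\nu$ be its two conditional probabilities. Since $\mu$ and $\nu$ have the same marginals, each $B_j$ has the same conditional probability in both cases, and this is at least~$q_\nu$. Lemma~\ref{l:reverse} gives $q_\mu\ge q_\nu^{Cm}$. By Jensen's inequality, $\tilde\mu^n(\mathcal E)\ge\tilde\nu^n(\mathcal E)^{Cm}$. Summing over the pairs with $h(a)\ne h(b)$, we get
\[ \tilde\nu^n\{H_f(x)\ne H_f(x')\}\le C\delta^c . \]

Under $\tilde\nu^n$, the point $x'$ is obtained from $x$ by resampling each coordinate in its block of $\cP_{u,v}$, independently, with probability $\rho/\nu(u)+\rho/\nu(v)\le1$. By Lemma~\ref{l:osc}(i), $\osc(H_f;\cP_{u,v},[n])\le C\delta^c$ with respect to~$\nu$. By Lemma~\ref{l:osc}(ii), a bound of the same form holds for the partition of $\Omega$ into fibres of~$g$. Now take a most likely value of $H_f$ on each cell.
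\end{proof}

\subsection{The general case}
\begin{proof}[Proof of Theorem~\ref{t:main}]
There are exact tuples of constant functions, so we may assume that $\df(f)$ is positive and smaller than any given constant. Let $\delta_1=C\df(f)^c$ be the bound from Lemma~\ref{l:indep}; we may suppose that $\delta_1\ge\df(f)$. Fix $K$ large enough for Proposition~\ref{p:reduced}, and put $q=m|\Delta|$. Define $\eps_0>\dots>\eps_{q+1}$ by
\[ \eps_{q+1}=\delta_1,\qquad \eps_{k+1}=\eps_k^{K+1}. \]
We may assume that $\eps_0\le\min(1/4,1/(q+1))$. There are $q$ numbers $\mu_j^n\{f_j=a\}$ with $j\in[m]$ and $a\in\Delta$, so one of the intervals $[\eps_{k+1},\eps_k)$ contains none of them. Put $\eps=\eps_k$.

Call $a$ \emph{$j$-heavy} if $\mu_j^n\{f_j=a\}\ge\eps$. Such values exist, and every other value has probability less than $\eps^{K+1}$. Call two $j$-heavy values equivalent if exchanging them in the $j$th place never changes $h$, provided that the other arguments are heavy for their places. Let $\Delta_j$ be the set of equivalence classes. Changing one argument at a time shows that $h$ induces a map on $\prod_j\Delta_j$.

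Let $\bar f_j(x)$ be the class of $f_j(x)$ if this value is $j$-heavy, and some fixed class otherwise. The tuple $\bar f$ satisfies (R1) and (R2). It also satisfies (R3), since $\delta_1+q\eps^{K+1}\le\eps^K$. Let $\bar F$ be the tuple provided by Proposition~\ref{p:reduced}. Put $F_j(x)=f_j(x)$ if $f_j(x)$ belongs to the class $\bar F_j(x)$, and otherwise let $F_j(x)$ be any member of that class. Then $H_F(x)$ is a function of $g(x)$, so $F$ extends to an exact tuple. For $j\ge1$,
\begin{equation}\label{eq:final}
 d_j(f_j,F_j)\le|\Delta|\eps^{K+1}+d_j(\bar f_j,\bar F_j)\le4\eps_0 .
\end{equation}
Since $\eps_0$ is a fixed positive power of $\delta_1$, the theorem follows from \eqref{eq:final} and \eqref{eq:zero}.
\end{proof}

\subsection{Keeping equal functions equal}
\begin{proof}[Proof of Theorem~\ref{t:equal}]
We continue with the notation of the last proof. Since $g$ is connected, \eqref{eq:final} and \eqref{eq:zero} show that all the distances $d_j(f_j,F_j)$ are negligible. For $j\ge1$, the class $\bar F_j(x)$ depends only on $x_J$ and $\chi_j(x)$.

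The function $F_0$ has a similar description. Let $A'$ be the subgroup of $A_1\times\dots\times A_m$ consisting of the tuples that preserve the map induced by $h$, and let $A_0$ be the quotient group. For $i\in N$, the image of $(\chi_{j,i}(u_j))_j$ in $A_0$ depends only on $g(u)$, by Proposition~\ref{p:reduced}(iii). Denote it by $\chi_{0,i}(g(u))$, and put $\chi_0(z)=\prod_{i\in N}\chi_{0,i}(z_i)$ for $z\in g(\Omega)^n$. Suppose that $z_J=z'_J$ and $\chi_0(z)=\chi_0(z')$. Choose preimages of $z$ and $z'$ under $g$ that agree on~$J$. The values of $\bar F$ at these preimages differ by an element of $A'$, so $F_0(z)=F_0(z')$.

Now let $S\subseteq\{0,\dots,m\}$ be a maximal set of indices on which $(f_j,\mu_j)$ is constant, say equal to $(f_S,\lambda)$. We may assume that $|S|\ge2$. Then $\lambda$ is strictly positive on $\Sigma$, and in particular $g$ is onto if $0\in S$. Partition $\Sigma^n$ into atoms according to the value of $(x_J,(\chi_j(x))_{j\in S})$. By Lemma~\ref{l:sums}, each non-empty atom has measure at least $c(\min\lambda)^{|J|}\ge\eps^C$. The set
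\[ X=\{x:F_j(x)=f_S(x)\text{ for all }j\in S\} \]
has a complement of negligible measure. So, for $K$ large enough, $X$ meets every non-empty atom.

Put $F_S=f_S$ on $X$. For $x\notin X$, let $F_S(x)$ be the value of $f_S$ at some point of $X$ in the atom of~$x$. If $j\in S$ and $j\ge1$, then $F_S(x)$ lies in the class $\bar F_j(x)$ for every~$x$. If $0\in S$, then $F_S=F_0$. Thus we may replace $F_j$ by $F_S$ for all $j\in S$ without affecting exactness. Doing so for each $S$ gives the required tuple. Its distances from $f$ are negligible, and hence at most~$\eps_0$.
\end{proof}

\section{Concluding remarks and questions}\label{s:end}
We have not proved the conjecture of Alekseev and Filmus for predicates other than graphs of operations. By Theorem~\ref{t:nonpoly}, a proof in that generality cannot give polynomial bounds.

For operations that are not connected, one question lies between Theorems \ref{t:main} and~\ref{t:counter}. Suppose that $f_1=\dots=f_m$ and $\mu_1=\dots=\mu_m$. Can we keep $F_1=\dots=F_m$, leaving $F_0$ free and asking for no particular rate? A positive answer would imply the whole conjecture. Indeed, given $P\subseteq\Sigma^m$, define $g=h:P^m\to\Sigma^m$ by taking the $j$th entry of the $j$th argument. A single function $F:P^n\to P$, used in all $m$ places, extends to an exact tuple precisely when the $j$th entry of its value depends only on the $j$th entries of its input, for each~$j$. Such a function is the same thing as a generalized polymorphism of~$P$.

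Finally, the exponent obtained in Theorem~\ref{t:main} deteriorates quickly as $|\Delta|$ grows, whereas the homomorphism test for groups does not depend on the target. \emph{For maps from powers of a fixed finite monoid into finite semigroups, can the constants be made independent of the target?}

\end{document}
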